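\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\under}{\backslash}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\MTL}{\mathsf{MTL}}
\newcommand{\MV}{\mathsf{MV}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\raw}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A complete Sahlqvist theorem for MTL-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which varieties of MTL-algebras, and more generally of bounded semilinear residuated lattices, are canonical, that is, remain valid on their extended Priestley spaces when the topology is discarded. We describe an explicit syntactic class of equations and prove that a variety is canonical if and only if it is axiomatized by equations from this class. It follows that every canonical variety has a basis of canonical equations, and that canonicity can be tested on countable algebras. Both statements are false for modal algebras. We also show that the canonical extensions of any semilinear variety generate a canonical variety, and that canonicity of equations over $\MTL$ is $\Sigma^0_1$-complete. Finally, the least canonical variety containing the MV-algebras is not determined by any elementary class of frames, so no criterion that yields first-order frame conditions can be complete.
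\end{abstract}

\maketitle

\section{Introduction}

The question of which equations pass from an algebra to the algebra of all sets of points of its dual goes back to J\'onsson and Tarski \cite{JT}. Varieties whose equations do so are called canonical. Sahlqvist \cite{Sahlqvist} gave a syntactic sufficient condition for canonicity, and this has since been extended to the inductive inequalities of general lattice-based logics \cite{CP}. For modal algebras there can be no converse: Hodkinson and Venema \cite{HV} found canonical varieties that have no basis of canonical equations. Nor is canonicity a property of the countable members of a variety. Nedeljkovi\'c \cite{Ned} recently gave a counterexample, although Goldblatt and Hodkinson \cite{GH} had obtained a positive result for logics of finite achronal width. The aim of this paper is to show that for MTL-algebras the question has a complete syntactic answer.

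Extended Priestley duality for MTL-algebras was developed by Fussner and Ugolini \cite{FU}, who presented the dual spaces as ordered partial semigroups with a topology. One would like to know when the equations of a variety are carried by the ordered semigroups alone, and this is the problem of canonicity. By work of Gehrke and Priestley \cite{GP07} and of Fussner, Gehrke, van Gool, and Marra \cite{FGGM}, equations can be translated into first-order conditions on dual spaces if the operations are doubled, but the translation need not be valid for arbitrary up-sets. For canonicity itself, the known results are sufficient conditions, such as those of \cite{CP} and the related theorems on completions in \cite{CGT}, together with results on particular families. For instance, only the finitely generated varieties of MV-algebras are canonical \cite{GP02}; see \cite{BC,KL} for BL-algebras and their generalizations.

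Our main contribution is a characterization of all canonical varieties of bounded semilinear residuated lattices (Theorem \ref{thm:main}). We describe the failure of an equation in a chain by a finite system of inequalities, and we \emph{unfold} the system by replacing some of its variables with finite monotone sequences. A finite family of systems that is closed under unfolding, in a sense that can be checked by inspection, defines a canonical equation. Conversely, every canonical variety is axiomatized by such equations. Approximating a second-order condition by a sequence of finite ones is a familiar idea in this subject (see, e.g., \cite{HV}). What is particular to residuated chains is that unfolding turns weak inequalities into strict ones, so that the process stops after finitely many steps. We further obtain the least canonical variety above any given one (Theorem \ref{thm:hull}) and the exact complexity of canonicity (Theorem \ref{thm:complexity}). Lastly, we show that the converse of Fine's theorem \cite{Fine}, which was refuted for modal algebras by means of random graphs \cite{GHV}, fails for a variety that arises directly from \L ukasiewicz logic (Theorem \ref{thm:fine}).

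The paper proceeds as follows. Section \ref{sec:prelim} collects background on duality and on canonical extensions of chains. Section \ref{sec:config} translates between equations and systems of inequalities, and Section \ref{sec:unfold} introduces unfolding. Section \ref{sec:main} contains the characterization and its consequences, and Section \ref{sec:mv} treats MV-algebras.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{GJKO} for residuated lattices, and to \cite{GJ} and \cite[Chapter 6]{GJKO} for canonical extensions.

\subsection{Residuated lattices and their dual spaces}

All residuated lattices in this paper are bounded, with signature $(\meet,\vee,\cdot,\under,/,1,\bot,\top)$ replaced as usual by $(\wedge,\vee,\cdot,\to,1,0)$ in the commutative integral case. Further constants may be added without affecting any argument. By a \emph{chain} we mean a nontrivial totally ordered residuated lattice. The chains generate the finitely based variety $\SL$ of \emph{semilinear} residuated lattices, and every member of $\SL$ is a subdirect product of chains. The variety $\MTL$ consists of the commutative integral members of $\SL$, in which we write $\neg x=x\to 0$. From now on, \emph{variety} means subvariety of $\SL$, and axiomatizations are relative to $\SL$.

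For $\A\in\SL$, let $\Sp(\A)$ be the poset of prime lattice filters of $\A$, with the relation
\[
R(\mathfrak a,\mathfrak b,\mathfrak c)\iff ab\in\mathfrak c\text{ for all }a\in\mathfrak a,\ b\in\mathfrak b.
\]
All up-sets of $\Sp(\A)$ form a residuated lattice $\A^\sigma$, with product
\begin{equation}\label{eq:product}
U\cdot V=\{\mathfrak c: R(\mathfrak a,\mathfrak b,\mathfrak c)\text{ for some }\mathfrak a\in U,\ \mathfrak b\in V\}.
\end{equation}
This is the \emph{canonical extension} of $\A$. We identify $\A$ with the subalgebra of clopen up-sets of its extended Priestley space \cite{Urquhart,FU}. A homomorphism $h\colon\A\to\B$ has a dual map $\Sp(h)\colon\Sp(\B)\to\Sp(\A)$, and taking preimages under $\Sp(h)$ is a homomorphism $h^\sigma\colon\A^\sigma\to\B^\sigma$.

Given a variety $\V$, let $\V^\sigma$ be the variety generated by $\{\A^\sigma:\A\in\V\}$. We call $\V$ \emph{canonical} if $\V^\sigma=\V$, and we call an equation canonical if the variety it defines is. The variety $\MTL$ is canonical. The following reduction to chains is well known (cf.\ \cite{GJ}).

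\begin{lemma}\label{lem:chains}
If $\A\in\V$, then $\A^\sigma$ embeds into a product of canonical extensions of chains in $\V$.
\end{lemma}

\begin{proof}
Write $\A\leq\prod_{i\in I}\C_i$ with each $\C_i$ a chain in $\V$. A prime filter $\mathfrak a$ of $\A$ is the restriction of a prime filter $\mathfrak b$ of the product. Let $\chi_J$ be $\top$ on $J\subseteq I$ and $\bot$ elsewhere. Then $\{J:\chi_J\in\mathfrak b\}$ is an ultrafilter, and membership in $\mathfrak b$ depends only on the class of an element modulo this ultrafilter. Hence $\mathfrak a$ lies in the image of $\Sp(h)$, where $h$ is the natural map from $\A$ to an ultraproduct of the $\C_i$. The maps $h^\sigma$ obtained in this way therefore separate the elements of $\A^\sigma$.
\end{proof}

\subsection{Canonical extensions of chains}

Let $\C$ be a chain. Then $\C^\sigma$ is a complete chain. Its product preserves joins in each argument, and its residuals turn joins in the denominator and meets in the numerator into meets. We will use the following standard facts.

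\begin{itemize}
\item[(C1)] Each $x\in C^\sigma\setminus C$ is of exactly one of two kinds. Either $x$ is \emph{open}, that is, the join of $N_x=\{a\in C:a<x\}$, or $x$ is \emph{closed}, that is, the meet of $N_x=\{a\in C:a>x\}$. For $x\in C$ we put $N_x=\{x\}$.
\item[(C2)] Let $\emptyset\neq S\subseteq C^\sigma$. If $x$ is not open and $x\leq\bigvee S$, then $x\leq s$ for some $s\in S$. If $x$ is not closed and $\bigwedge S\leq x$, then $s\leq x$ for some $s\in S$.
\item[(C3)] If neither $x$ nor $y$ is open, then $xy=\bigwedge\{ab:a\in N_x,\ b\in N_y\}$. If $x$ is not open and $y$ is not closed, then $x\under y=\bigvee\{a\under b:a\in N_x,\ b\in N_y\}$, and likewise for $y/x$.
\end{itemize}

Note that in our terminology the elements of $C$ are neither open nor closed. We call the members of $N_x$ the \emph{approximants} of $x$. The \emph{type} of $x$ is $\up$ if $x$ is open, $\dn$ if $x$ is closed, and $0$ if $x\in C$. If $x\notin C$, then no approximant is closest to $x$. Consequently, whenever $x<y<z$ in $\C^\sigma$, some $a\in C$ satisfies $x<a<z$. By (C2), the join of a nonempty set with no greatest element is open, and dually.

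\section{Representation of equations by configurations}\label{sec:config}

As a first step, we replace equations by systems of very short inequalities, and we work out what such inequalities mean in a canonical extension.

\subsection{Configurations}

\begin{definition}
A \emph{weak condition} is an expression of one of the forms
\[
xy\leq z,\qquad xy\geq z,\qquad x\under y\leq z,\qquad y/x\leq z,
\]
and a \emph{strict condition} is an expression of the form $xy<z$ or $xy>z$. Each of the three \emph{places} $x,y,z$ is occupied by a variable or a constant, and the third place is the \emph{output}. A \emph{configuration} is a finite set $\Gamma$ of conditions in a given finite set of variables. A variable is \emph{rigid} if it is the output of some weak condition, and the \emph{rank} of $\Gamma$ is the number of its rigid variables. A chain \emph{realizes} $\Gamma$ if some assignment satisfies all of its conditions, and \emph{omits} $\Gamma$ otherwise.
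\end{definition}

We write $x\leq z$ and $x<z$ for $1x\leq z$ and $1x<z$. In a chain, the strict form of each weak condition is equivalent to a strict condition, because $x\under y<z$ is equivalent to $xz>y$ and $y/x<z$ is equivalent to $zx>y$. We call this strict condition the \emph{sharpening} of the weak one.

\begin{definition}
A configuration is \emph{triangular} if its variables can be ordered so that
\begin{enumerate}
\item each weak condition can be read as an upper or a lower bound for one variable in terms of earlier variables and constants, where $xy\leq z$ may also be read as $y\leq x\under z$ or as $x\leq z/y$; and
\item no variable receives both an upper and a lower bound.
\end{enumerate}
\end{definition}

Let $\Gamma$ be triangular. Recursively define a term $t_p$ for each variable $p$, as follows. Take the bounds for $p$, and replace each earlier variable $q$ in them by $t_q$. Then $t_p$ is the meet of $p$ with these terms if they are upper bounds, and the join of $p$ with them if they are lower bounds. Put $t_c=c$ for constants $c$, and set
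\[
e_\Gamma=\bigvee_{(xy<z)\in\Gamma}t_z\under(t_xt_y)\ \vee\bigvee_{(xy>z)\in\Gamma}(t_xt_y)\under t_z .
\]
For a finite family $\F$ of triangular configurations, let $\varepsilon_\F$ be the equation $1\leq\bigwedge_{\Gamma\in\F}e_\Gamma$.

\begin{lemma}\label{lem:config to eq}
A chain satisfies $\varepsilon_\F$ if and only if it omits every member of $\F$.
\end{lemma}

\begin{proof}
Fix $\Gamma\in\F$. Under any assignment, the values of the terms $t_p$ satisfy the weak conditions of $\Gamma$. If the assignment already satisfies these conditions, then $t_p$ has the same value as $p$. Finally, in a chain $e_\Gamma<1$ holds exactly when the values of the $t_p$ satisfy all strict conditions of $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:eq to config}
From an equation $\varepsilon$ one can compute a finite family $\mathfrak C(\varepsilon)$ of triangular configurations such that a chain satisfies $\varepsilon$ if and only if it omits every member of $\mathfrak C(\varepsilon)$.
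\end{lemma}

\begin{proof}
We may assume that $\varepsilon$ is an inequality $s\leq t$. It fails if and only if there are $p\leq s$ and $q\geq t$ with $q<p$. We decompose the statements $p\leq s$ and $q\geq t$ recursively, using fresh variables $p_1,p_2$ at each step:
\begin{align*}
p\leq u_1u_2&\iff\exists p_1\leq u_1\ \exists p_2\leq u_2\ (p_1p_2\geq p),\\
p\geq u_1u_2&\iff\exists p_1\geq u_1\ \exists p_2\geq u_2\ (p_1p_2\leq p),\\
p\leq u_1\under u_2&\iff\exists p_1\geq u_1\ \exists p_2\leq u_2\ (p_1p\leq p_2),\\
p\geq u_1\under u_2&\iff\exists p_1\leq u_1\ \exists p_2\geq u_2\ (p_1\under p_2\leq p),
\end{align*}
and similarly for $/$. In a chain, a comparison of $p$ with $u_1\wedge u_2$ or $u_1\vee u_2$ is a conjunction or a disjunction of comparisons with $u_1$ and $u_2$. Distributing the disjunctions gives finitely many configurations. To see that each is triangular, list the variables of $\varepsilon$ first, and then the fresh variables from the smallest subterms to the largest.
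\end{proof}

\subsection{Conditions in a canonical extension}

A condition holds in $\C^\sigma$ when it holds in an iterated limit of approximants. The order in which the limits are taken matters, and is given by the next definition.

\begin{definition}\label{def:order}
Suppose that each place of a condition has been given a type. We order the places as follows.
\begin{enumerate}
\item The place $x$ precedes $y$ if $x$ has type $\up$, and follows $y$ otherwise.
\item In $xy\geq z$ and $xy<z$, the output comes first if it has type $\up$, and last otherwise.
\item In the other four forms, the output comes first if it has type $\dn$, and last otherwise.
\end{enumerate}
We then delete the places of type $0$, and call the result the \emph{limit order}.
\end{definition}

Observe that the relative position of two places depends only on the form of the condition and the types of those two places.

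\begin{lemma}\label{lem:limit}
Let the places of a condition $\varphi$ be filled with elements of $\C^\sigma$, and let $x^1,\dots,x^r$ be those of nonzero type, listed in the limit order. Then $\varphi$ holds in $\C^\sigma$ if and only if, for all approximants $a^1$ sufficiently close to $x^1$, \dots, for all approximants $a^r$ sufficiently close to $x^r$, the condition holds in $\C$ with each $a^i$ in the place of $x^i$. Here the required closeness of $a^i$ may depend on $a^1,\dots,a^{i-1}$. The same is true if the approximants range over cofinal subsets of the sets $N_{x^i}$.
\end{lemma}

\begin{proof}
Call an argument of $xy$ \emph{outer} if it is open. Call an argument of $x\under y$ outer if it is an open denominator or a closed numerator. Call the other arguments \emph{inner}. Letting $a,b,c$ range over the approximants of $x,y,z$, we obtain from (C3) that
\[
xy=\bigvee_{\text{outer}}\ \bigwedge_{\text{inner}}ab,\qquad x\under y=\bigwedge_{\text{outer}}\ \bigvee_{\text{inner}}a\under b .
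\]
Now (C1) and (C2) give
\begin{align}
xy\leq z&\iff(\forall z\dn)(\forall\,\text{outer})(\exists\,\text{inner})(\exists z\up)\quad ab\leq c,\label{eq:a}\\
xy\geq z&\iff(\forall z\up)(\exists\,\text{outer})(\forall\,\text{inner})(\exists z\dn)\quad ab\geq c,\label{eq:b}\\
x\under y\leq z&\iff(\forall z\dn)(\exists\,\text{outer})(\forall\,\text{inner})(\exists z\up)\quad a\under b\leq c,\label{eq:c}
\end{align}
and likewise for $y/x$. Here a quantifier marked $z\up$ or $z\dn$ binds $c$ if $z$ has that type and is void otherwise, and $c=z$ when $z\in C$.

In each line, the inequality becomes harder to satisfy as a universally quantified approximant moves toward its limit, and easier as an existentially quantified one does. Every quantifier may therefore be replaced by ``for all sufficiently close'', and restricted to a cofinal set. Up to permuting like quantifiers, they occur in the limit order. The two strict conditions are the negations of \eqref{eq:a} and \eqref{eq:b}. The same argument applies to the negated prefixes, which have the same order.
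\end{proof}

The \emph{type} of an assignment into $\C^\sigma$ is the map sending each variable to the type of its value. Our next lemma shows that only the rigid variables can prevent a realization from being moved into $\C$.

\begin{lemma}\label{lem:perturb}
Suppose that $\Gamma$ is realized in $\C^\sigma$ by an assignment that gives every rigid variable a value in $C$. Then $\C$ realizes $\Gamma$.
\end{lemma}

\begin{proof}
We replace the open values by approximants first, and the closed values afterward. Since $\Gamma$ is finite, it suffices to show that each condition holds for all sufficiently close choices at the first stage and, given these, for all sufficiently close choices at the second.

The output of a weak condition has its value in $C$, so for weak conditions the quantifiers on $z$ are void. Then \eqref{eq:b} and \eqref{eq:c} have the form $\exists\forall$. So does the negation of \eqref{eq:a}, whatever the type of $z$. A condition of this form holds for all sufficiently close approximants, chosen independently of one another.

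There remain \eqref{eq:a} with $z\in C$, and the negation of \eqref{eq:b}. Their prefixes are
\[
(\forall\,\text{outer})(\exists\,\text{inner})\quad\text{and}\quad(\exists z\up)(\forall\,\text{outer})(\exists\,\text{inner})(\forall z\dn).
\]
The outer arguments of a product are the open ones. Thus in both prefixes the only dependence is that of closed places on open places, as required.
\end{proof}

\section{Unfolding configurations}\label{sec:unfold}

We now express realizability in $\C^\sigma$ by configurations in $\C$. A \emph{typing} of $\Gamma$ is a map $\tau$ from its variables to $\{\up,0,\dn\}$. Constants have type $0$, and $\tau$ \emph{moves} $p$ if $\tau(p)\neq0$.

\begin{definition}\label{def:unfold}
Let $\tau$ be a typing of $\Gamma$ and let $n\geq1$. The \emph{raw unfolding} $\Gamma\raw{\tau}{n}$ retains the unmoved variables of $\Gamma$, and has variables $p_1,\dots,p_n$ in place of each moved variable $p$. It consists of the following conditions.
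\begin{enumerate}
\item The conditions $p_1<\dots<p_n$ if $\tau(p)=\up$, and $p_n<\dots<p_1$ if $\tau(p)=\dn$.
\item For each $\varphi\in\Gamma$, all conditions obtained by attaching indices from $\{1,\dots,n\}$ to the moved places of $\varphi$, so that the indices increase strictly along the limit order.
\end{enumerate}
The \emph{unfolding} $\Gamma[\tau,n]$ is obtained from $\Gamma\raw{\tau}{n}$ by sharpening every weak condition whose output is an indexed variable.
\end{definition}

Clearly $\Gamma[\tau,n]\subseteq\Gamma[\tau,n+1]$, and every realization of $\Gamma[\tau,n]$ is a realization of $\Gamma\raw{\tau}{n}$. The purpose of sharpening is to lower the rank.

\begin{lemma}\label{lem:rank}
If $\tau$ moves a rigid variable of $\Gamma$, then $\Gamma[\tau,n]$ has smaller rank than $\Gamma$. If $\Gamma$ is triangular, then so is $\Gamma[\tau,n]$ for every $\tau$.
\end{lemma}

\begin{proof}
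Every rigid variable of $\Gamma[\tau,n]$ is an unmoved rigid variable of $\Gamma$. For the second claim, replace each moved $p$ by $p_1,\dots,p_n$ in the ordering of the variables. Then read each remaining weak condition in the same way as the condition it came from.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Suppose that $\Gamma\raw{\tau}{3n}$ is realized in a chain. For each moved $p$ and $1\leq i\leq n$, choose any $p_i'$ strictly between $p_{3i-2}$ and $p_{3i}$. Then the elements $p'_i$, together with the values of the unmoved variables, realize $\Gamma[\tau,n]$.
\end{lemma}

\begin{proof}
The sequences $p'_1,\dots,p'_n$ are strictly monotone in the correct direction. Consider $\varphi\in\Gamma$ with indices increasing along the limit order. If each index $i$ is replaced by either $3i-2$ or $3i$, then the indices still increase, so the resulting condition holds. Every condition is monotone or antitone in each place, so $\varphi$ holds at the primed values. If the output is moved and has index $k$, then for the same reason $\varphi$ holds with primed arguments and with either $z_{3k-2}$ or $z_{3k}$ as output. Since $z'_k$ lies strictly between these, the inequality at $z_k'$ is strict.
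\end{proof}

The next two lemmas pass from $\C^\sigma$ to $\C$ and back. The first is the usual construction of a sequence from an iterated limit.

\begin{lemma}\label{lem:down}
Suppose that $\Gamma$ is realized in $\C^\sigma$ by an assignment of type $\tau$. Then $\C$ realizes $\Gamma\raw{\tau}{n}$ and $\Gamma[\tau,n]$ for every $n$.
\end{lemma}

\begin{proof}
Keep the values of the unmoved variables. In round $m=1,2,\dots$ we choose an approximant $p_m$ for every moved variable $p$, maintaining the following property. Whenever an initial segment of the limit order of some $\varphi\in\Gamma$ is filled with approximants already chosen, with strictly increasing indices, the iterated statement of Lemma \ref{lem:limit} holds for the remaining places.

Before the first round, this property is Lemma \ref{lem:limit} itself. In round $m$, each partially filled condition requires that the new approximant for the variable in its next place be sufficiently close to its limit. There are finitely many such requirements. We may therefore meet all of them, and also take $p_m$ strictly closer than $p_{m-1}$. After $n$ rounds we have a realization of $\Gamma\raw{\tau}{n}$. Applying Lemma \ref{lem:sandwich} after $3n$ rounds, with $p_i'=p_{3i-1}$, gives a realization of $\Gamma[\tau,n]$.
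\end{proof}

\begin{lemma}\label{lem:up}
Let $\V$ be a variety and $\tau$ a typing of $\Gamma$. If for every $n$ some chain in $\V$ realizes $\Gamma[\tau,n]$, then there is a countable chain $\C\in\V$ such that $\C^\sigma$ realizes $\Gamma$.
\end{lemma}

\begin{proof}
The chains in $\V$ form an elementary class. By compactness and the L\"owenheim--Skolem theorem, some countable chain $\C\in\V$ realizes $\bigcup_n\Gamma[\tau,n]$. In $\C^\sigma$, assign $\bigvee_ip_i$ to $p$ if $\tau(p)=\up$, and $\bigwedge_ip_i$ if $\tau(p)=\dn$. By (C2), this assignment has type $\tau$, and each sequence $(p_i)$ is cofinal among the approximants of its limit. Every $\varphi\in\Gamma$ holds whenever the indices increase along the limit order, so $\varphi$ holds in $\C^\sigma$ by Lemma \ref{lem:limit}.
\end{proof}

\begin{example}
The configuration $\Gamma=\{z<x,\ x\to z\leq w,\ xw<z\}$ is omitted by all MV-chains, since they satisfy $x(x\to z)=x\wedge z$. Let $\tau(x)=\up$, $\tau(w)=\dn$, and $\tau(z)=0$. Then $\Gamma[\tau,n]$ says that $z<x_1<\dots<x_n$, that $w_n<\dots<w_1$, and that
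\[
x_iw_j>z\quad(j<i),\qquad x_iw_j<z\quad(i<j).
\]
Any MV-chain with at least $n+2$ elements realizes this: choose $0<z<x_1<\dots<x_n$ and put $w_j=x_j\to z$. By Lemma \ref{lem:up}, a variety of MV-algebras with arbitrarily large chains is not canonical. This recovers the theorem of \cite{GP02}.
\end{example}

\section{Fully unfolded equations and canonical varieties}\label{sec:main}

\subsection{The characterization}

We can now define the equations that axiomatize the canonical varieties.

\begin{definition}\label{def:full}
A finite family $\F$ of triangular configurations is \emph{fully unfolded} if, for each $\Gamma\in\F$ and each typing $\tau$ that moves a rigid variable of $\Gamma$, there is an $n$ such that $\Gamma[\tau,n]\in\F$, up to renaming variables. In this case we also call the equation $\varepsilon_\F$ \emph{fully unfolded}.
\end{definition}

The definition does not refer to validity or derivability, and one can decide by inspection whether a given family satisfies it. A finite union of fully unfolded families is fully unfolded. So is any finite family of configurations of rank $0$. An instance is the single configuration $\{xy>0,\ xy<x,\ xy<y\}$, which is omitted by precisely the weak nilpotent minimum chains among MTL-chains.

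\begin{theorem}\label{thm:main}
For a variety $\V$ of bounded semilinear residuated lattices, the following are equivalent.
\begin{enumerate}
\item $\V$ is canonical.
\item $\C^\sigma\in\V$ for every countable chain $\C\in\V$.
\item Every equation of $\V$ follows from a fully unfolded equation of $\V$.
\item $\V$ is axiomatized by fully unfolded equations.
\end{enumerate}
In particular, every canonical variety has a basis of canonical equations, and every finitely based canonical variety is defined by a single fully unfolded equation.
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are immediate.

Assume (2). We claim that if a triangular configuration $\Gamma$ is omitted by all chains in $\V$, then it belongs to a fully unfolded family whose members are all omitted by the chains in $\V$. We argue by induction on the rank. Let $\tau$ be a typing that moves a rigid variable of $\Gamma$; if the rank is $0$, there is no such typing. By (2) and Lemma \ref{lem:up}, there is an $n$ such that all chains in $\V$ omit $\Gamma[\tau,n]$. By Lemma \ref{lem:rank}, this configuration is triangular and has smaller rank, so it belongs to a suitable family $\F_\tau$. Then $\{\Gamma\}\cup\bigcup_\tau\F_\tau$ is as required, which proves the claim.

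Now let $\V\models\varepsilon$. Apply the claim to each member of $\mathfrak C(\varepsilon)$, and let $\F$ be the union of the resulting families. By Lemmas \ref{lem:config to eq} and \ref{lem:eq to config}, the chains in $\V$ satisfy $\varepsilon_\F$, and every chain satisfying $\varepsilon_\F$ satisfies $\varepsilon$. Since every variety is generated by its chains, this proves (3).

For (4)$\Rightarrow$(1), let $\F$ be fully unfolded and let $\C$ be a chain that omits all members of $\F$. By Lemmas \ref{lem:chains} and \ref{lem:config to eq}, it suffices to show that $\C^\sigma$ omits them too. Suppose that $\Gamma\in\F$ is realized in $\C^\sigma$ by an assignment of type $\tau$. If $\tau$ moves no rigid variable, then $\C$ realizes $\Gamma$ by Lemma \ref{lem:perturb}. Otherwise some $\Gamma[\tau,n]$ belongs to $\F$, and $\C$ realizes it by Lemma \ref{lem:down}. Both cases are impossible.

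The last argument shows that each fully unfolded equation is canonical. A finite basis is equivalent to one equation, so the final assertion follows from (3).
\end{proof}

\subsection{Canonical hulls}

Unfolding also describes the equations of $\V^\sigma$ when $\V$ is not canonical. For an equation $\varepsilon$, let $\varepsilon^{(n)}$ be $\varepsilon_\F$, where $\F$ consists of the configurations $\Gamma[\tau,n]$ for all $\Gamma\in\mathfrak C(\varepsilon)$ and all typings $\tau$ of $\Gamma$.

\begin{proposition}\label{prop:criterion}
$\V^\sigma\models\varepsilon$ if and only if $\V\models\varepsilon^{(n)}$ for some $n$.
\end{proposition}

\begin{proof}
If $\V\models\varepsilon^{(n)}$, then Lemma \ref{lem:down} shows that $\C^\sigma\models\varepsilon$ for each chain $\C\in\V$, and Lemma \ref{lem:chains} applies. Conversely, suppose that $\V^\sigma\models\varepsilon$. By Lemma \ref{lem:up}, for each of the finitely many pairs $(\Gamma,\tau)$ there is an $n$ such that the chains in $\V$ omit $\Gamma[\tau,n]$. Take the largest of these numbers.
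\end{proof}

\begin{lemma}\label{lem:nine}
If $\C^\sigma$ realizes $\Gamma[\tau,9n]$, then $\C$ realizes $\Gamma[\tau',n]$ for some typing $\tau'$.
\end{lemma}

\begin{proof}
In Lemma \ref{lem:sandwich}, applied to $\C^\sigma$, we may choose each $p_i'$ in $C$. Thus $\Delta=\Gamma\raw{\tau}{3n}$ is realized in $\C^\sigma$ by an assignment whose type $\rho$ moves no indexed variable. By Lemma \ref{lem:down}, $\C$ realizes $\Delta\raw{\rho}{3n}$.

Let $\tau'$ agree with $\tau$ on the variables moved by $\tau$, and with $\rho$ on the other variables of $\Gamma$. By the observation following Definition \ref{def:order}, the limit order of a condition under $\tau'$ restricts to its limit order under $\tau$ on the places moved by $\tau$. It likewise restricts to the limit order under $\rho$ on the places moved by $\rho$. Hence $\Gamma\raw{\tau'}{3n}\subseteq\Delta\raw{\rho}{3n}$, and another application of Lemma \ref{lem:sandwich} finishes the proof.
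\end{proof}

\begin{theorem}\label{thm:hull}
For every variety $\V$, the variety $\V^\sigma$ is canonical. It is therefore the least canonical variety containing $\V$.
\end{theorem}

\begin{proof}
Suppose that $\V^\sigma\models\varepsilon$. By Proposition \ref{prop:criterion}, $\V\models\varepsilon^{(n)}$ for some $n$. By Lemma \ref{lem:nine}, $\C^\sigma\models\varepsilon^{(9n)}$ for each chain $\C\in\V$, so $\V^\sigma\models\varepsilon^{(9n)}$ by Lemma \ref{lem:chains}. Proposition \ref{prop:criterion}, applied to $\V^\sigma$, now gives $(\V^\sigma)^\sigma\models\varepsilon$.
\end{proof}

\subsection{The complexity of canonicity}

The criterion above is effective in one direction, and we show that no more can be expected. The reduction follows the general pattern of Chagrov's undecidability proofs for properties of modal logics \cite[Chapter 17]{CZ}.

\begin{theorem}\label{thm:complexity}
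The set of canonical equations is recursively enumerable. The set of equations that define canonical subvarieties of $\MTL$ is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:criterion}, $\varepsilon$ is canonical if and only if some $\varepsilon^{(n)}$ is derivable from $\varepsilon$ and the finite basis of $\SL$. This gives both upper bounds.

For hardness, recall that the finite sets of Wang tiles that do not tile $\mathbb N\times\mathbb N$ form a $\Sigma^0_1$-complete set \cite{Berger}. Let $T=\{1,\dots,r\}$ be a set of tiles, and put $k=r+3$. We work with MTL-chains satisfying $x\vee\neg(x^3)=1$, that is, chains in which $x^3=0$ whenever $x<1$. In these chains the term $((u\to v)\wedge(v\to u))^3$ has value $1$ if $u=v$ and $0$ otherwise. Hence every universal sentence can be effectively rewritten as an equation.

Take variables $a_j,b_j$ for $1\leq j\leq k$, and write $q_0=0$ and $q_j=a_jb_j$. Let $\Pi$ say that all $a_j,b_j$ are less than $1$ and that $q_0<q_1<\dots<q_k$. Define terms $F_j(x)=\neg x\to q_{j-1}$ for $1\leq j\leq k$. Let $D(x)$ be the formula $q_k<\neg x<x$, and say that $x$ \emph{carries} the tile $t$ if $F_{t+3}(x)\neq F_2(F_{t+2}(x))$. Let $\psi$ be the universal sentence asserting that, whenever $\Pi$ holds, we have $D(a_1\vee b_1)$ and each $x$ with $D(x)$ satisfies the following.
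\begin{enumerate}
\item $D(F_2(x))$, $D(F_3(x))$, and $F_2(F_3(x))=F_3(F_2(x))$.
\item The element $x$ carries exactly one tile. This tile matches any tile carried by $F_2(x)$ horizontally, and any tile carried by $F_3(x)$ vertically.
\end{enumerate}
Let $\V_T$ be the subvariety of $\MTL$ defined by $x\vee\neg(x^3)=1$ and the equational form of $\psi$. We show that $\V_T$ is canonical if and only if there is no tiling.

Suppose first that there is no tiling. If a chain in $\V_T$ realized $\Pi$, then the tiles carried by the elements $F_2^iF_3^j(a_1\vee b_1)$ would form one. So the chains in $\V_T$ are exactly those in which $x^3=0$ for $x<1$, and in which products of two elements less than $1$ take fewer than $k$ nonzero values. Let $\C$ be such a chain. A product of two elements less than $1$ in $\C^\sigma$ is a join of meets of such products in $\C$, so it belongs to the same finite set. Multiplying it by a third element less than $1$ gives $0$, since this is true for the approximants. Thus $\C^\sigma\in\V_T$, and $\V_T$ is canonical.

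Now suppose that there is a tiling. For $n=2^i3^jm$ with $m$ coprime to $6$, let $t(n)$ be the tile at $(i,j)$. Define functions on the positive integers by $f_j(n)=jn$ for $j\leq3$, and
\[
f_{t+3}(n)=\begin{cases}2f_{t+2}(n)+1&\text{if }t(n)=t,\\ 2f_{t+2}(n)&\text{otherwise.}\end{cases}
\]
The numbers $f_j(n)$ are strictly increasing in both $j$ and $n$. Let $\C$ be the ordered set
\[
0=q_0<q_1<\dots<q_k<\dots<v_2<v_1<u_1<u_2<\dots<c<1 .
\]
Define a commutative product with identity $1$ as follows. Put $q_jx=0$ for $x<1$, $v_mv_n=0$, $u_mu_n=q_k$, and $cx=q_k$ for $q_k<x<1$. Finally, put
\[
v_mu_n=q_j,\quad\text{where }j=|\{i:f_i(m)<n\}|.
\]
This product is isotone. It is associative because any product of three elements less than $1$ is $0$. It is also residuated. Indeed, for $1\leq j\leq k$ we have
\[
v_m\to q_{j-1}=u_{f_j(m)},\qquad u_n\to q_{j-1}=v_{\min\{m\,:\,n\leq f_j(m)\}},\qquad c\to q_{j-1}=q_k,
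\]
and $x\to y=c$ in all other cases with $y<x<1$.

In every realization of $\Pi$ in $\C$, the product $a_jb_j$ is the element named $q_j$ above, and realizations exist. Moreover, $a_1\vee b_1$ is one of the $u_n$. We have $\neg u_n=v_n$, and $D$ defines the set of all $u_n$. Also $F_j(u_n)=u_{f_j(n)}$, so $u_n$ carries precisely the tile $t(n)$. Hence $\C\in\V_T$.

In $\C^\sigma$, let $w=\bigvee_nu_n$. Then $\neg w=\bigwedge_nv_n>q_k$, so $D(w)$ holds. By (C3), $F_j(w)=\bigvee_mu_{f_j(m)}=w$ for every $j$. Thus $w$ carries no tile, and $\C^\sigma\notin\V_T$.
\end{proof}

\section{The canonical hull of the MV-algebras}\label{sec:mv}

Sahlqvist and inductive axioms define varieties that are determined by first-order classes of frames \cite{CP}. We now show that fully unfolded equations reach further. Write $s(x)=x\to x^2$, and consider the equation
\begin{equation}\label{eq:eta}
\neg((xy)^2)\ \vee\ s(x)\ \vee\ s(y)\ \vee\ \bigl(s(xy)\to s(x)s(y)\bigr)=1 .
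\end{equation}

\subsection{Cuts of ordered groups}

To verify \eqref{eq:eta} in $\MV^\sigma$, we compute with cuts of ordered groups; see \cite{FM} for a general study of their arithmetic. Let $G$ be a totally ordered abelian group, made into a residuated chain by adjoining bounds. We write $+$ and $\Rightarrow$ for the product and residual of its canonical extension, and we consider only elements lying between two elements of $G$. Translation by an element of $G$ is an order automorphism. Put $S(x)=x\Rightarrow(x+x)$.

\begin{lemma}\label{lem:group}
$S(x+y)\leq S(x)+S(y)$.
\end{lemma}

\begin{proof}
For an approximant $a\in G$ of $x$, put $x_a=a\Rightarrow(x+x)$ if $x$ is open, and $x_a=x\Rightarrow2a$ otherwise. Then $S(x)=\bigwedge_ax_a$ and $a\leq x_a$. If $a'$ is closer to $x$ than $a$ is, then
\begin{equation}\label{eq:shift}
x_{a'}=x_a-m|a'-a|,
\end{equation}
where $m=1$ if $x$ is open and $m=2$ otherwise.

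Each $x_a$ has the form $k\Rightarrow o$, where $k\leq x$ is not open and $o\geq x+x$ is not closed. For two expressions of this form, (C2) and (C3) give $(k\Rightarrow o)+(k'\Rightarrow o')=(k+k')\Rightarrow(o+o')$. Hence $S(x+y)\leq x_a+y_b$ for all $a$ and $b$. It remains to show that $M=\bigwedge_{a,b}(x_a+y_b)$ is at most $S(x)+S(y)$. Call $x$ \emph{flat} if $S(x)=x_a$ for some $a$. We need two observations.

(i) \emph{If $x$ is flat, then $S(x)=\bigvee(a+H)$ for some $a\in G$ and some convex subgroup $H$.} Take $a$ with $S(x)=x_a$, and let $H=\{h\in G:x_a+h=x_a\}$. By \eqref{eq:shift}, all closer approximants lie in $a+H$, and therefore $x_a\leq\bigvee(a+H)$. The reverse inequality holds because $a\leq x_a$ and $x_a$ is invariant under $H$.

(ii) \emph{If $x$ is not flat, then $S(x)$ is closed, and is not of the form $\bigwedge(d+H)$ with $H$ a convex subgroup.} The first claim follows from (C2). Suppose that $S(x)=\bigwedge(d+H)$. From some approximant $a$ onward, each $x_{a'}$ lies between two elements of $d+H$. Since their meet is $\bigwedge(d+H)$, equation \eqref{eq:shift} shows that the differences $|a'-a|$ lie in $H$ and are cofinal in $H$. Thus $x$ is $\bigvee(a+H)$ or $\bigwedge(a+H)$. But then $x_a$ is invariant under $H$, so $x$ is flat, a contradiction.

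If $x$ and $y$ are both flat, there is nothing to prove. If neither is, then $S(x)+S(y)$ is the meet of the sums $c+d$ of approximants of $S(x)$ and $S(y)$. By (C2), each such sum lies above some $x_a+y_b$, and we are done.

Finally, suppose that $x$ is flat and $y$ is not, and write $S(x)=\bigvee(a+H)$. Then $M\leq S(x)+d$ for every approximant $d\in G$ of $S(y)$. Assume first that for every such $d$ there is another approximant $d'$ below the whole coset $d+H$. Then $M\leq S(x)+d'\leq a+d$ for all $d$, whence $M\leq a+S(y)\leq S(x)+S(y)$. Otherwise $S(y)\geq\bigwedge(d+H)$ for some approximant $d$. By (ii) this inequality is strict, so $d+h\leq S(y)$ for some $h\in H$. Then $M\leq S(x)+d=S(x)+d+h\leq S(x)+S(y)$.
\end{proof}

\begin{proposition}\label{prop:eta}
$\MV^\sigma$ satisfies \eqref{eq:eta}.
\end{proposition}

\begin{proof}
An MV-chain $\C$ is an interval $[-u,0_G]$ of a totally ordered abelian group $G$ \cite{CDM}. By (C3), $\C^\sigma$ is the corresponding interval of the canonical extension above, with $xy=(x+y)\vee(-u)$ and $x\to y=(x\Rightarrow y)\wedge0_G$. Suppose that the first three disjuncts of \eqref{eq:eta} are less than $1$. Then $(xy)^2>-u$, so none of the products $xy$, $x^2$, $y^2$, $(xy)^2$ is truncated. Moreover, $s(x)=S(x)$ and $s(y)=S(y)$. Lemma \ref{lem:group} gives $s(xy)\leq S(x+y)\leq S(x)+S(y)\leq s(x)s(y)$, and the result follows from Lemma \ref{lem:chains}.
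\end{proof}

\subsection{Elementary classes of frames}

A \emph{frame} is a poset $X$ with a ternary relation $R$ that is closed downward in its first two coordinates and upward in its third. Let $X^+$ be the algebra of up-sets of $X$, with the product \eqref{eq:product}, unit $X$, and
\[
U\to V=\{x:\text{if }y\in U\text{ and }R(x,y,z),\text{ then }z\in V\}.
\]
A variety of MTL-algebras is \emph{elementarily determined} if it is generated by $\{X^+:X\in\mathcal K\}$ for some elementary class $\mathcal K$ of frames. The next lemma adapts an argument of Fine and Goldblatt \cite{Fine,Goldblatt} to this setting.

\begin{lemma}\label{lem:goldblatt}
Let $\V$ be elementarily determined, let $\A\in\V$ be subdirectly irreducible, and let $Y$ be a frame elementarily equivalent to $\Sp(\A)$. Then $Y^+\in\V$.
\end{lemma}

\begin{proof}
Call a map $f$ between frames a \emph{bounded morphism} if it preserves $\leq$ and $R$ and satisfies the following.
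\begin{enumerate}
\item If $R(u,v,f(z))$, then $R(x,y,z)$ for some $x,y$ with $u\leq f(x)$ and $v\leq f(y)$.
\item If $R(f(x),v,w)$, then $R(x,y,z)$ for some $y,z$ with $v\leq f(y)$ and $f(z)\leq w$.
\end{enumerate}
Taking preimages under such a map is a homomorphism of up-set algebras. This homomorphism is injective if $f$ is onto, and onto if $f$ is an order embedding. The duals of homomorphisms are bounded morphisms \cite{Urquhart}.

Let $\mathcal K$ determine $\V$. An ultraproduct of algebras $X_i^+$ embeds into the up-set algebra of the ultraproduct of the $X_i$. By J\'onsson's lemma, there are therefore $X\in\mathcal K$ and $\B\leq X^+$ such that $\A$ is a quotient of $\B$. Dually, there is a bounded morphism $g\colon\Sp(\A)\to\Sp(\B)$ that is an order embedding.

Expand $X$ by a predicate for each $b\in B$, and let $X^*$ be a $|B|^+$-saturated elementary extension, in which $b$ is interpreted as $b^*$. Define $f\colon X^*\to\Sp(\B)$ by $f(x)=\{b:x\in b^*\}$. This map preserves $\leq$ and $R$. By saturation it is onto and satisfies (1) and (2). Indeed, the three types that must be realized are finitely satisfiable for the following respective reasons: $a\not\subseteq b$ when a prime filter contains $a$ but not $b$; $ab\in f(z)$ when $a\in u$ and $b\in v$; and $b\to c\notin f(x)$ when $b\in v$ and $c\notin w$.

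These properties of $f$ and $g$ are first-order, so they pass to ultrapowers modulo any ultrafilter $\mathcal U$. Since $(X^*)^{\mathcal U}\in\mathcal K$, we obtain first $(\Sp(\B)^{\mathcal U})^+\in\V$ and then $(\Sp(\A)^{\mathcal U})^+\in\V$. By the Keisler--Shelah theorem, we may choose $\mathcal U$ so that $\Sp(\A)^{\mathcal U}\cong Y^{\mathcal U}$. As $Y^+$ embeds into $(Y^{\mathcal U})^+$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:fine}
The least canonical variety containing $\MV$ is not elementarily determined. Moreover, there is a fully unfolded equation that defines a canonical variety of MTL-algebras that is not elementarily determined.
\end{theorem}

\begin{proof}
We show that no variety that contains the standard MV-algebra $[0,1]$ and satisfies \eqref{eq:eta} is elementarily determined. The first claim then follows from Theorem \ref{thm:hull} and Proposition \ref{prop:eta}. For the second, apply Theorem \ref{thm:main}(3) to the variety $\MV^\sigma$ and the equation \eqref{eq:eta}.

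The prime filters of $[0,1]$ are the sets $[r,1]$ for $r>0$ and $(r,1]$ for $r<1$. We call $r$ the \emph{endpoint} of the filter. The frame $\Sp([0,1])$ is definable in $(\mathbb R,+,<,1)$, which has $\mathbb Q$ as an elementary substructure. Hence the filters with rational endpoints form an elementary subframe $Y$. Since $[0,1]$ is simple, by Lemma \ref{lem:goldblatt} it suffices to refute \eqref{eq:eta} in the chain $Y^+$.

For filters with endpoints $p,p',p''$, the relation $R$ holds if $p''<p+p'-1$ and fails if $p''>p+p'-1$. For real $r\in(0,1)$, let $L_r$ and $L_r'$ be the sets of points of $Y$ with endpoint less than $r$ and at most $r$, respectively. It follows that
\[
L_r\cdot L_{r'}=L_{r+r'-1}\quad(r+r'>1),\qquad s(L_r)=L_r\to L_{2r-1}=L'_r\quad(r>\tfrac12).
\]
Choose irrational $r,r'\in(\frac34,1)$ such that $q=r+r'-1$ is rational, and put $x=L_r$ and $y=L_{r'}$. Then $s(x)=x$ and $s(y)=y$ are proper subsets of $Y$, and $(xy)^2=L_{2q-1}$ is nonempty. Also
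\[
s(xy)=L'_q\not\subseteq L_q=s(x)s(y).
\]
All four disjuncts of \eqref{eq:eta} are therefore less than $1$.
\end{proof}

\section{Conclusion}

For semilinear residuated lattices, the topology of the dual spaces can be dispensed with exactly when the variety has a basis of fully unfolded equations. Theorems \ref{thm:complexity} and \ref{thm:fine} show that this criterion cannot be replaced by a decision procedure, or by the existence of first-order frame conditions. Its proof depends on two features. Each new element of the canonical extension of a chain is a monotone limit, and residuation allows the strict inequalities produced by unfolding to be written with the product alone. We do not know whether a similar characterization holds for residuated lattices whose duals are functional but which are not semilinear, or for Heyting algebras of bounded width. It also remains open whether $\MV^\sigma$ is finitely based.

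\begin{thebibliography}{99}

\bibitem{Berger} Berger, R.: The undecidability of the domino problem. Mem. Amer. Math. Soc. \textbf{66} (1966)

\bibitem{BC} Busaniche, M., Cabrer, L.M.: Canonicity in subvarieties of BL-algebras. Algebra Universalis \textbf{62}, 375--397 (2009)

\bibitem{CZ} Chagrov, A., Zakharyaschev, M.: Modal Logic. Oxford University Press (1997)

\bibitem{CGT} Ciabattoni, A., Galatos, N., Terui, K.: MacNeille completions of FL-algebras. Algebra Universalis \textbf{66}, 405--420 (2011)

\bibitem{CDM} Cignoli, R., D'Ottaviano, I., Mundici, D.: Algebraic Foundations of Many-Valued Reasoning. Kluwer (2000)

\bibitem{CP} Conradie, W., Palmigiano, A.: Algorithmic correspondence and canonicity for non-distributive logics. Ann. Pure Appl. Logic \textbf{170}, 923--974 (2019)

\bibitem{Fine} Fine, K.: Some connections between elementary and modal logic. In: Proceedings of the Third Scandinavian Logic Symposium, pp. 15--31. North-Holland (1975)

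\bibitem{FM} Fornasiero, A., Mamino, M.: Arithmetic of Dedekind cuts of ordered Abelian groups. Ann. Pure Appl. Logic \textbf{156}, 210--244 (2008)

\bibitem{FGGM} Fussner, W., Gehrke, M., van Gool, S.J., Marra, V.: Priestley duality for MV-algebras and beyond. Forum Math. \textbf{33}, 899--921 (2021)

\bibitem{FU} Fussner, W., Ugolini, S.: A topological approach to MTL-algebras. Algebra Universalis \textbf{80} (2019)

\bibitem{GJKO} Galatos, N., Jipsen, P., Kowalski, T., Ono, H.: Residuated Lattices: An Algebraic Glimpse at Substructural Logics. Elsevier (2007)

\bibitem{GJ} Gehrke, M., J\'onsson, B.: Bounded distributive lattice expansions. Math. Scand. \textbf{94}, 13--45 (2004)

\bibitem{GP02} Gehrke, M., Priestley, H.A.: Non-canonicity of MV-algebras. Houston J. Math. \textbf{28}, 449--455 (2002)

\bibitem{GP07} Gehrke, M., Priestley, H.A.: Canonical extensions of double quasioperator algebras: an algebraic perspective on duality for certain algebras with binary operations. J. Pure Appl. Algebra \textbf{209}, 269--290 (2007)

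\bibitem{Goldblatt} Goldblatt, R.: Elementary generation and canonicity for varieties of Boolean algebras with operators. Algebra Universalis \textbf{34}, 551--607 (1995)

\bibitem{GH} Goldblatt, R., Hodkinson, I.: Canonicity in power and modal logics of finite achronal width. Rev. Symb. Log. \textbf{17}, 705--735 (2024)

\bibitem{GHV} Goldblatt, R., Hodkinson, I., Venema, Y.: Erd\H os graphs resolve Fine's canonicity problem. Bull. Symbolic Logic \textbf{10}, 186--208 (2004)

\bibitem{HV} Hodkinson, I., Venema, Y.: Canonical varieties with no canonical axiomatisation. Trans. Amer. Math. Soc. \textbf{357}, 4579--4605 (2005)

\bibitem{JT} J\'onsson, B., Tarski, A.: Boolean algebras with operators. I. Amer. J. Math. \textbf{73}, 891--939 (1951)

\bibitem{KL} Kowalski, T., Litak, T.: Completions of GBL-algebras: negative results. Algebra Universalis \textbf{58}, 373--384 (2008)

\bibitem{Ned} Nedeljkovi\'c, M.: Countable canonicity does not imply total canonicity. arXiv:2612.20181 (2026)

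\bibitem{Sahlqvist} Sahlqvist, H.: Completeness and correspondence in the first and second order semantics for modal logic. In: Proceedings of the Third Scandinavian Logic Symposium, pp. 110--143. North-Holland (1975)

\bibitem{Urquhart} Urquhart, A.: Duality for algebras of relevant logics. Studia Logica \textbf{56}, 263--276 (1996)

\end{thebibliography}

\end{document}
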